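\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\qed}{\nopagebreak\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\noi}{\noindent}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ei}{{\cal E}_\gamma}
\newcommand{\Gi}{{\cal G}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\li}{\langle}
\newcommand{\re}{\rangle}
\newcommand{\ov}{\overline}

\begin{document}

\title{Convergence of branching, annihilating, and coalescing particles:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noi
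Athreya and Swart proved that random walks with annihilation, binary
branching, coalescence, and deaths, started in a nontrivial homogeneous law,
converge to a limit that does not depend on this law. This paper gives a short
proof of their theorem for all parameter values. Apart from a duality
calculation, the work consists of applying It\^o's formula to two exponential
functionals of the dual system of Wright-Fisher diffusions. No couplings,
correlation estimates, or facts about the boundary behavior of diffusions are
needed.
\end{abstract}

\noi
{\it MSC 2020.} Primary: 82C22; Secondary: 60K35, 60J60, 92D25.\\
{\it Keywords.} Branching, annihilation, coalescence, duality, upper invariant
measure, exponential supermartingale.

\tableofcontents

\section{Results}

\subsection{Introduction}

In \cite{AS05}, Athreya and Swart determined the long-time behavior of
branching and coalescing random walks with deaths on a homogeneous lattice:
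every nontrivial homogeneous initial law is attracted to the upper invariant
measure. In \cite{AS12}, they showed that this remains true when two particles
on the same site may also annihilate. Both proofs use a duality with
interacting Wright-Fisher diffusions, which for systems without annihilation
goes back to Shiga and Uchiyama \cite{SU86}.

Annihilation destroys monotonicity and allows the factors of the duality
function to be negative. The first difficulty is overcome in \cite{AS12} by
covariance estimates for the particle system, and the second by a study of the
dual diffusions near the boundary point one. To our knowledge, no other proof
of the theorem has appeared.

In the present paper, we replace both parts of that argument by a single
supermartingale for the dual process. A submartingale of the same form shows
that the dual process either dies out or grows without bound. The resulting
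proof treats systems with and without annihilation together, and it constructs
the limit law along the way. Beyond textbook facts, we take from the literature
only the definitions of the two processes.

Section~\ref{S:defs} introduces these processes, Section~\ref{S:dual} states
their duality, and Section~\ref{S:main} states the theorem. In
Section~\ref{S:discus} we explain the method and its relation to earlier work.
Section~\ref{S:proofs} contains the proofs.

\subsection{Definition of the models}\label{S:defs}

The setting is that of \cite{AS12}. Let $\La$ be a countable set, and let
$q(i,j)\geq0$ be jump rates on $\La$ with $q(i,i)=0$. Call $\{i,j\}$ an
{\em edge} if $q(i,j)+q(j,i)>0$. We assume that
\begin{equation}\label{q}
\sup_i\sum_jq(i,j)<\infty,\qquad
\sum_jq(i,j)=\sum_jq(j,i)\quad(i\in\La),\qquad
\mbox{the edges connect $\La$.}
\end{equation}
Write $L\phi(i):=\sum_jq(i,j)(\phi(j)-\phi(i))$ and $P_t:=e^{tL}$. By
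(\ref{q}), $L$ is bounded on $\ell^1(\La)$ and on $\ell^\infty(\La)$, and the
kernels $P_t(i,j)$ are doubly stochastic. We put
$\li\phi,\psi\re:=\sum_i\phi(i)\psi(i)$ and $|\phi|:=\sum_i|\phi(i)|$. The
letter $\De$ always denotes a finite subset of $\La$.\medskip

\noi
{\em The particle system.} Fix annihilation, branching, coalescence, and death
parameters $a,b,c,d\geq0$ with $a+c>0$. The {\em
$(q,a,b,c,d)$-branco-process} $X$ takes values in $\N^\La$ and has generator
\begin{equation}\label{G}
\begin{split}
\Gi f(x):={}&\sum_{ij}q(i,j)x(i)\{f(x+\delta_j-\delta_i)-f(x)\}\\
&+\sum_ix(i)\big(b\{f(x+\delta_i)-f(x)\}+d\{f(x-\delta_i)-f(x)\}\big)\\
&+\sum_ix(i)(x(i)-1)\big(a\{f(x-2\delta_i)-f(x)\}+c\{f(x-\delta_i)-f(x)\}\big),
\end{split}
\end{equation}
where $\delta_i$ is a single particle at $i$. If $|X_0|<\infty$, this is a
Markov chain on a countable space, and $|X_t|$ is dominated by a Yule process
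of rate $b$.

Infinite initial states are taken from the Liggett-Spitzer space
$\Ei:=\{x\in\N^\La:\li\gamma,x\re<\infty\}$ (see \cite{LS81}). Here $\gamma$
is strictly positive and summable, and
$\sum_j(q(i,j)+q(j,i))\gamma_j\leq K\gamma_i$ for some $K<\infty$ and all $i$.
For such states, the transition laws are defined in \cite{AS05,AS12} by
continuous extension from finite states. Thus
\begin{equation}\label{approx}
\E^x[f(X_t)]=\lim_{\De\uparrow\La}\E^{x1_\De}[f(X_t)]\qquad(x\in\Ei,\ t\geq0)
\end{equation}
for bounded $f$ depending on finitely many coordinates. We use nothing else
about infinite systems.\medskip

\noi
{\em The dual diffusions.} Set $h(y):=y(1-y)$ and
\begin{equation}\label{par}
r:=a+c,\qquad\al:=a/r,\qquad\theta:=1+\al,\qquad s:=\theta b,\qquad
m:=\al b+d.
\end{equation}
Given independent Brownian motions $(B(i))_{i\in\La}$, consider the equations
\begin{equation}\label{sde}
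\di Y_t(i)=\big[LY_t(i)+sh(Y_t(i))-mY_t(i)\big]\di t
+\sqrt{2rh(Y_t(i))}\,\di B_t(i)\qquad(i\in\La).
\end{equation}
For each initial state $\phi\in[0,1]^\La$, they have a pathwise unique
$[0,1]^\La$-valued solution with continuous coordinates, and the solutions form
a Markov process \cite{SS80,SU86}. We denote its law by $\P^\phi$. In
\cite{AS12}, $Y$ is written ${\cal X}^\dagger$ and called the
$(q^\dagger,r,s,m)$-resem-process. The state $0$ is a trap, and we let
\[
\rho(\phi):=\P^\phi[Y_t=0\mbox{ for some }t\geq0]
\]
denote the extinction probability.

\subsection{Duality}\label{S:dual}

For $x\in\N^\La$ and $\phi\in[0,1]^\La$ with $|x|<\infty$ or $|\phi|<\infty$,
define
\[
\Psi(x,\phi):=\prod_i\big(1-\theta\phi(i)\big)^{x(i)}\qquad(0^0:=1).
\]
All factors lie in $[-1,1]$, and only finitely many are negative. Hence the
product is well-defined, $|\Psi|\leq1$, and
\begin{equation}\label{trunc}
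\Psi(x1_\De,\phi)=\Psi(x,\phi1_\De)\longrightarrow\Psi(x,\phi)
\qquad\mbox{as }\De\uparrow\La.
\end{equation}
We need the following part of \cite[Proposition~1]{AS12}, which we reprove
below.

\begin{proposition}{\bf(Duality)}\label{P:dual}
Let $x\in\Ei$ and $\phi\in[0,1]^\La$, and suppose that $x$ or $\phi$ has finite
support. Then
\begin{equation}\label{dual}
\E^x[\Psi(X_t,\phi)]=\E^\phi[\Psi(x,Y_t)]\qquad(t\geq0).
\end{equation}
\end{proposition}

\subsection{Main result}\label{S:main}

Let ${\rm Aut}(\La,q)$ be the group of bijections $g$ of $\La$ with
$q(gi,gj)=q(i,j)$ for all $i,j$. For a subgroup $G$, a law on $\N^\La$ is
{\em $G$-homogeneous} if it is preserved by $x\mapsto x\circ g^{-1}$ for all
$g\in G$. It is {\em nontrivial} if it gives no mass to the empty
configuration. We write $\Rightarrow$ for weak convergence in the product
topology of $\N^\La$, which implies weak convergence on
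$(\N\cup\{\infty\})^\La$.

The result below is the main theorem of Athreya and Swart
\cite[Theorem~5]{AS12}, together with the existence and invariance of the limit
law.

\begin{theorem}{\bf(Convergence to the upper invariant measure)}\label{T:main}
Suppose that $\La$ is infinite, that $a+c>0$, and that a subgroup $G$ of
${\rm Aut}(\La,q)$ acts transitively on $\La$. Then there is a unique
probability measure $\ov\nu$ on $\N^\La$ with
\begin{equation}\label{nu}
\int\ov\nu(\di x)\Psi(x,\phi)=\rho(\phi)\qquad(\phi\in[0,1]^\La,\ |\phi|<\infty).
\end{equation}
This measure is concentrated on $\Ei$ and invariant for $X$. If $X_0$ has a
nontrivial $G$-homogeneous law on $\Ei$, then
$\P[X_t\in\cdot\,]\Rightarrow\ov\nu$ as $t\to\infty$.
\end{theorem}

\subsection{Discussion and outline}\label{S:discus}

The overall plan is the one Harris \cite{Har76} used for the contact process
and which is followed in \cite{AS05,AS12}; see \cite{Swa07} for its history.
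One shows that (I) the dual process either dies out or its mass tends to
infinity, and that (II) after one unit of time, a large dual state makes the
duality function small.

In \cite{AS12}, step (I) is quoted from \cite{AS05}. Step (II) combines a
covariance estimate, moment bounds adapted from \cite{DDL90}, and a comparison
with coupled one-dimensional diffusions. That comparison is needed because for
$c=0$, the function $|1-\theta y|$ equals one at $y=1$ as well as at $y=0$, so
large mass alone is not enough.

We instead spend the unit of time on the dual side, with the particle
configuration frozen, and follow the exponential of a weighted sum of
$h(Y_t(i))$ and $Y_t(i)$. Since $h$ is concave, migration contributes with a
favorable sign. The identity
\begin{equation}\label{mut}
-my\,h'(y)=my-2mh(y)
\end{equation}
shows that the drift $-my$ converts mass into heterozygosity $h$. This gives a
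bound on $\E^\phi|\Psi(x,Y_1)|$ that is the exponential of a {\em linear}
function of $\phi$. For such a bound, the average over a homogeneous initial
law is handled by Jensen's inequality, which plays the part of Harris' use of
H\"older's inequality. No independence between distant sites is required.

Exponential martingales with a linear exponent are a standard tool for
superprocesses \cite{Daw93}. They also underlie the subduality of
\cite[Proposition~23]{AS05}, and Laplace functionals are central to the
convergence theorems for monotone, self-dual models in \cite{HT04,HW07}. The
dichotomy (I) is \cite[Lemma~5]{AS05}, where the submartingale
$e^{-(s/r)|Y_t|}$ appears. What we add is the quadratic term in the exponent,
which yields (II) and a direct proof of (I).

After proving duality in Section~\ref{S:pdual}, we carry out the common It\^o
calculation in Section~\ref{S:ito}. A convex test function gives (I) in
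Section~\ref{S:exgro}, and a concave one gives (II) in Section~\ref{S:decay}.
The theorem follows in Section~\ref{S:limit}.

\section{Proofs}\label{S:proofs}

\subsection{Finite mass and duality}\label{S:pdual}

The means $\mu_t(i):=\E^\phi[Y_t(i)]$ satisfy
$\partial_t\mu_t\leq L\mu_t+s\mu_t$ by (\ref{sde}). Hence
$e^{-st}P_{T-t}\mu_t$ is nonincreasing in $t\in[0,T]$. This gives
$\mu_t\leq e^{st}P_t\phi$, and summing over sites,
\begin{equation}\label{mass}
\E^\phi\big[|Y_t|\big]\leq e^{st}|\phi|\qquad(t\geq0).
\end{equation}

\noi
{\bf Proof of Proposition~\ref{P:dual}} We use the standard generator argument
\cite[Section~4.4]{EK86}. First let $|x|<\infty$. Put $z:=1-\theta\phi$ and
$\partial_i:=\partial/\partial z(i)$. By (\ref{G}), the function
$\Phi(x,\phi):=\Gi\Psi(\,\cdot\,,\phi)(x)$ equals
\[
\sum_i\Big\{\big[Lz(i)+(1-z(i))(d-bz(i))\big]\partial_i
+(1-z(i))(a+rz(i))\,\partial_i^2\Big\}\prod_jz(j)^{x(j)}.
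\]
With $y=\phi(i)$, we have $Lz(i)=-\theta L\phi(i)$ and, by (\ref{par}),
\[
(1-z(i))(d-bz(i))=-\theta\big(sh(y)-my\big),\qquad
(1-z(i))(a+rz(i))=\theta^2rh(y).
\]
Since $\partial_i=-\theta^{-1}\partial/\partial\phi(i)$, it follows that
$\Phi(x,\cdot\,)$ is also the generator of (\ref{sde}) applied to the
polynomial $\Psi(x,\cdot\,)$.

Take $X$ and $Y$ independent, started in $x$ and $\phi$. The function $\Phi$ is
continuous and bounded by a constant times $|x|^2$, and the dominating Yule
process has finite second moments. By the formulas of Dynkin and It\^o, both
partial derivatives of $(u,v)\mapsto\E[\Psi(X_u,Y_v)]$ are therefore equal to
the continuous function $\E[\Phi(X_u,Y_v)]$. So the values at $(t,0)$ and
$(0,t)$ agree, which is (\ref{dual}).

If $x\in\Ei$ and $\phi$ has finite support, apply this to $x1_\De$ and let
$\De\uparrow\La$. The left side of (\ref{dual}) converges by (\ref{approx}).
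The right side converges by (\ref{trunc}), since $|Y_t|<\infty$ a.s.\qed

\subsection{Exponential functionals}\label{S:ito}

Fix $A\subset\La$ and $T>0$. For $t\in[0,T]$, let $f_t(y)=v_ty+w_ty^2$ be
nonnegative on $[0,1]$, with $v_t,w_t$ continuously differentiable in $t$. Dots
denote derivatives in $t$ and primes derivatives in $y$. Define
\begin{equation}\label{F}
p_t(i):=\sum_{j\in A}P_{T-t}(j,i)\in[0,1],\qquad
F_t:=\sum_ip_t(i)f_t(Y_t(i)).
\end{equation}

\begin{lemma}{\bf(It\^o's formula)}\label{L:ito}
If $|\phi|<\infty$, then under $\P^\phi$ the process $F$ is continuous and
$e^{-F_t}+\int_0^te^{-F_u}R_u\,\di u$ is a martingale on $[0,T]$, where
\begin{equation}\label{R}
\begin{split}
R_t:={}&\sum_ip_t(i)\Big[\dot f_t+(sh-my)f_t'
+rh\big(f_t''-p_t(i)(f_t')^2\big)\Big]_{y=Y_t(i)}\\
&-w_t\sum_{ij}p_t(i)q(i,j)\big(Y_t(j)-Y_t(i)\big)^2.
\end{split}
\end{equation}
\end{lemma}
{\bf Proof} By It\^o's formula, the $i$-th term of $F_t$ has drift
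\[
\dot p_t(i)f_t+p_t(i)\big[\dot f_t+\big(LY_t(i)+sh-my\big)f_t'+rhf_t''\big],
\]
evaluated at $y=Y_t(i)$. The martingale parts of these terms are orthogonal,
with quadratic variations growing at the rates $2rp_t(i)^2h\,(f_t')^2$. The sum
of these rates and of the absolute drifts is at most a constant times $|Y_t|$.
By (\ref{mass}) and Doob's inequality, the series for $F$ thus converges
uniformly on $[0,T]$ in $L^1$. So $F$ is a continuous semimartingale with
square integrable martingale part, and its drift and quadratic variation are
obtained by summation.

Put $\psi(i):=f_t(Y_t(i))$. The identity
$f_t'(y)(z-y)=f_t(z)-f_t(y)-w_t(z-y)^2$ gives
\[
f_t'(Y_t(i))\,LY_t(i)=L\psi(i)-w_t\sum_jq(i,j)\big(Y_t(j)-Y_t(i)\big)^2,
\]
while $\li\dot p_t,\psi\re+\li p_t,L\psi\re=0$ by the definition of $p_t$.
Hence $R_t$ is the drift of $F$ minus half the rate of its quadratic variation.
Now apply It\^o's formula to $e^{-F_t}$, noting that $e^{-F_t}\leq1$.\qed

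\subsection{Extinction versus unbounded growth}\label{S:exgro}

\begin{lemma}{\bf(Dichotomy)}\label{L:exgro}
Under the assumptions of Theorem~\ref{T:main}, let $|\phi|<\infty$. Then
$\P^\phi$-a.s., either $Y_t=0$ for some $t$ or $|Y_t|\to\infty$. Moreover,
$1-\rho(\phi)\leq M|\phi|$ for a constant $M$ not depending on $\phi$.
\end{lemma}
{\bf Proof} For $\psi\in[0,1]^\La$, set
\[
H(\psi):=\sum_ih(\psi(i)),\qquad
D(\psi):=\sum_{ij}q(i,j)\big(\psi(j)-\psi(i)\big)^2.
\]
Choose $\la_0>0$ such that $ru^2-su-2r\geq\frac12ru^2$ for all $u\geq\la_0$,
and put $M:=\la_0+1$. For $\la\geq\la_0$, apply Lemma~\ref{L:ito} with $A=\La$,
$f(y)=\la y+y^2$, and arbitrary $T$. Then $p\equiv1$ and
$\la|Y_t|\leq F_t\leq(\la+1)|Y_t|$. Since $f'\geq\la$,
\begin{equation}\label{convex}
\begin{split}
-R_t&=\sum_i\Big[h\big(r(f')^2-sf'-2r\big)+myf'\Big]_{y=Y_t(i)}+D(Y_t)\\
&\geq\tfrac12r\la^2H(Y_t)+D(Y_t).
\end{split}
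\end{equation}
So $e^{-F_t}$ is a $[0,1]$-valued submartingale, and
\begin{equation}\label{occ}
\E^\phi\int_0^\infty e^{-(\la+1)|Y_t|}
\Big(\tfrac12r\la^2H(Y_t)+D(Y_t)\Big)\di t\leq1\qquad(\la\geq\la_0).
\end{equation}
For the term with $D$, take $\la=\la_0$. For the term with $H$, divide
(\ref{occ}) by $\la^2$ and integrate over $\la\in[\la_0,\infty)$. Together,
these give
\begin{equation}\label{occ2}
\E^\phi\int_0^\infty1_{\{Y_t\neq0\}}\,e^{-M|Y_t|}
\Big(\frac{H(Y_t)}{|Y_t|}+D(Y_t)\Big)\di t<\infty.
\end{equation}

We claim that for each $N\geq1$, the function $H(\psi)/|\psi|+D(\psi)$ is
bounded away from zero on $\{0<|\psi|\leq N\}$. If $\psi\leq\frac12$
everywhere, then $H(\psi)/|\psi|\geq\frac12$. For the other case, fix once and
for all a tree in $\La$ with $n\geq4N$ vertices, which exists because $\La$ is
infinite and connected. Let $\eps>0$ be the least value of $q(k,l)+q(l,k)$ on
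its edges. If $\psi(i)>\frac12$, move the tree by an automorphism so that it
contains $i$. As $|\psi|\leq n/4$, one of its vertices has $\psi\leq\frac14$.
Thus $\psi$ changes by at least $1/(4n)$ across one of its edges, and
$D(\psi)\geq\eps/(4n)^2$. This proves the claim.

By (\ref{occ2}), the process therefore a.s.\ spends finite total time in each
set $\{0<|\psi|\leq N\}$. Now fix $\la=\la_0$. By submartingale convergence,
$F_t$ tends a.s.\ to a limit in $[0,\infty]$. If the limit is infinite, then
$|Y_t|\to\infty$. If it is finite, then $|Y_t|$ is eventually bounded, so $Y$
must hit $0$. Consequently
$\rho(\phi)=\E^\phi[\lim_te^{-F_t}]\geq e^{-F_0}\geq1-M|\phi|$.\qed

\subsection{Decay of the duality function}\label{S:decay}

For $x\in\N^\La$, set
\[
\pi_x(i):=\sum_{j:\,x(j)>0}P_1(j,i).
\]

\begin{lemma}{\bf(Exponential bound)}\label{L:decay}
Let $C:=2m+s+2r+r(2+m)^2$ and $\eta:=\frac12e^{-C}(1-\al+m)$. Then
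\[
\E^\phi\big[|\Psi(x,Y_1)|\big]\leq e^{-\eta\li\pi_x,\phi\re}
\qquad(x\in\N^\La,\ \phi\in[0,1]^\La,\ |\phi|<\infty).
\]
\end{lemma}
{\bf Proof} Apply Lemma~\ref{L:ito} with $T=1$, $A=\{i:x(i)>0\}$, and
\[
f_t(y):=\eps_t\big(h(y)+\kappa_ty\big),\qquad
\eps_t:=\tfrac12e^{-C(1-t)},\qquad\kappa_t:=1-\al+m(1-t).
\]
Here $w_t=-\eps_t<0$, so the second line of (\ref{R}) is nonnegative. For the
first line, (\ref{mut}) gives
\[
\dot f_t-myf_t'=\eps_t\big[(C-2m)h+(C-m)\kappa_ty\big]\geq\eps_t(C-2m)h.
\]
Also $f_t''=-2\eps_t$ and $-\eps_t\leq f_t'\leq\eps_t(2+m)$. Since
$\eps_t,p_t(i)\leq1$, this implies
\[
shf_t'+rh\big(f_t''-p_t(i)(f_t')^2\big)\geq-\eps_t\big[s+2r+r(2+m)^2\big]h
=-\eps_t(C-2m)h.
\]
Hence $R_t\geq0$, and $e^{-F_t}$ is a supermartingale.

At time zero, $p_0=\pi_x$ and $f_0(y)\geq\eta y$, so
$F_0\geq\eta\li\pi_x,\phi\re$. At time one, $p_1=1_A$, and since $\theta\geq1$,
\[
(1-\theta y)^2=1-\theta^2h(y)-\theta(1-\al)y\leq1-2f_1(y)\leq e^{-2f_1(y)}
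\qquad(0\leq y\leq1).
\]
Therefore $|\Psi(x,Y_1)|\leq\prod_{i\in A}|1-\theta Y_1(i)|\leq e^{-F_1}$, and
the lemma follows from $\E^\phi[e^{-F_1}]\leq e^{-F_0}$.\qed

\subsection{Long-time limit law}\label{S:limit}

{\bf Proof of Theorem~\ref{T:main}} Let $X_0$ have a nontrivial $G$-homogeneous
law on $\Ei$. (Such laws exist; for example, take $X_0\equiv1$.) Put
$\pi:=\pi_{X_0}$ and fix a site $o$. By transitivity, all $\pi(i)$ have the
same law.

We first note that $\pi(o)>0$ a.s.\ (compare \cite[Lemma~31]{AS05}). If
$q(i,j)>0$, then $\{\pi(i)>0\}\subset\{\pi(j)>0\}$. These events have the same
probability, so they coincide a.s. By connectedness, a.s.\ $\pi$ is positive
either everywhere or nowhere, and $X_0\neq0$ excludes the latter.\medskip

\noi
{\em Convergence on the dual side.} Let $Y$ be independent of $X_0$ and started
in $\phi$ with $|\phi|<\infty$. For $0<|\psi|<\infty$, Jensen's inequality
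gives
\begin{equation}\label{jensen}
\E\big[e^{-\eta\li\pi,\psi\re}\big]
\leq\sum_i\frac{\psi(i)}{|\psi|}\,\E\big[e^{-\eta\pi(i)|\psi|}\big]
=\E\big[e^{-\eta\pi(o)|\psi|}\big].
\end{equation}
By the Markov property at time $t$, Lemma~\ref{L:decay}, and (\ref{jensen}),
\[
\Big|\E\big[\Psi(X_0,Y_{t+1})\big]-\P[Y_t=0]\Big|
\leq\E\big[1_{\{Y_t\neq0\}}\,e^{-\eta\pi(o)|Y_t|}\big].
\]
If $\eta>0$, the integrand on the right tends to zero a.s.\ by
Lemma~\ref{L:exgro}. If $\eta=0$, then $\al=1$ and $m=0$, which forces $b=s=0$.
In that case (\ref{mass}) and Fatou's lemma rule out $|Y_t|\to\infty$, so $Y$
dies out a.s.\ and the integrand again tends to zero. In all cases,
\begin{equation}\label{conv}
\lim_{t\to\infty}\E\big[\Psi(X_0,Y_t)\big]=\rho(\phi)\qquad(|\phi|<\infty).
\end{equation}

\noi
{\em Convergence of the particle system.} By (\ref{dual}) and (\ref{conv}),
$\E[\Psi(X_t,\phi)]\to\rho(\phi)$ for all finitely supported $\phi$. For
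$\phi\leq1/\theta$ supported on $\De$, the left side is the generating function
of $(X_t(i))_{i\in\De}$ at the point $1-\theta\phi$. By Lemma~\ref{L:exgro},
its limit $\rho(\phi)$ tends to one as $\phi\to0$. The continuity theorem for
generating functions and Kolmogorov's extension theorem now give a probability
measure $\ov\nu$ on $\N^\La$ with $\P[X_t\in\cdot\,]\Rightarrow\ov\nu$. It
satisfies (\ref{nu}) for finitely supported $\phi$. This determines $\ov\nu$,
which therefore does not depend on the law of $X_0$.\medskip

\noi
{\em Properties of the limit.} It remains to extend (\ref{nu}) to all
$|\phi|<\infty$ and to check invariance. Write $\phi':=\phi1_\De$ and
$\phi'':=\phi-\phi'$, with $\De$ so large that $\phi''\leq\frac12$. Then
$\Psi(x,\phi)=\Psi(x,\phi')\Psi(x,\phi'')$ with the last factor in $[0,1]$, so
$|\Psi(x,\phi)-\Psi(x,\phi')|\leq1-\Psi(x,\phi'')$. By duality,
\[
\big|\E^\phi[\Psi(x,Y_t)]-\E^{\phi'}[\Psi(x,Y_t)]\big|
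\leq1-\E^{\phi''}[\Psi(x,Y_t)]
\]
for finite $x$, and hence for all $x$ by (\ref{trunc}). Averaging over the law
of $X_0$ and using (\ref{conv}), we get
$|\rho(\phi)-\rho(\phi')|\leq1-\rho(\phi'')\leq M|\phi''|$. Thus (\ref{nu}) for
$\phi$ follows from (\ref{nu}) for $\phi1_\De$ by letting $\De\uparrow\La$.

Taking $\phi=\eps\delta_i$ in (\ref{nu}) and letting $\eps\downarrow0$, the
bound $1-\rho(\phi)\leq M\eps$ gives $\int\ov\nu(\di x)x(i)\leq M$. Since
$\gamma$ is summable, $\ov\nu(\Ei)=1$. Finally, for finitely supported $\phi$,
by (\ref{dual}), (\ref{nu}), and the Markov property of $Y$,
\[
\int\ov\nu(\di x)\,\E^x[\Psi(X_t,\phi)]=\E^\phi[\rho(Y_t)]=\rho(\phi),
\]
so $\ov\nu$ is invariant.\qed

\noi
{\bf Remark} Homogeneity of the initial law entered only through
(\ref{jensen}). The same proof therefore gives convergence to $\ov\nu$ whenever
\[
\lim_{u\to\infty}\sup_i\E\big[e^{-u\pi_{X_0}(i)}\big]=0.
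\]
Since $\pi_x$ is increasing in $x$, this covers every initial law on $\Ei$ that
stochastically dominates a nontrivial $G$-homogeneous one, although the process
itself need not be monotone.

\end{document}
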